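\documentclass[aps,amsmath,amssymb,showkeys]{revtex4}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The density of the backbone of critical percolation clusters crossing a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density profile of the backbone, or current-carrying part, of the critical percolation clusters that join the two sides of an infinite strip. At height $y$ in a strip of unit width it is proportional to $(\sin\pi y)^{-\xi}[1-n(\pi y)-n(\pi-\pi y)]$, where $\xi=0.35666\ldots$ is the backbone exponent. The function $n$ is given explicitly by one-dimensional integrals and a single Coulomb gas integral with a logarithmic insertion. We prove the formula for site percolation on the triangular lattice. It extends to every Jordan domain whose boundary is divided into two electrodes. The same method recovers the known density of the whole crossing clusters.
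\end{abstract}
\keywords{percolation, backbone, cluster density, crossing}
\maketitle

\section{Introduction}

Many universal quantities of two-dimensional critical percolation are known exactly, through conformal field theory, Schramm--Loewner evolution (SLE) and Liouville quantum gravity. Among them are density profiles, which give the probability that a point belongs to a cluster attached to prescribed parts of the boundary. Simmons, Kleban, Dahlberg and Ziff \cite{SKDZ}, building on \cite{BE,KSZ}, found that the clusters crossing the strip $0<y<1$ have density
\begin{equation}\label{old}
\rho_b(y)\propto(\sin\pi y)^{-5/48}\left[\cos^{1/3}\frac{\pi y}{2}+\sin^{1/3}\frac{\pi y}{2}-1\right].
\end{equation}
Later work treated rectangles \cite{SKFZ}, gave proofs for anchored clusters \cite{BI,Camia2}, and added the density of pivotal points \cite{CFN}.

If the two sides of the strip are electrodes, most sites counted in (\ref{old}) lie in dangling ends and carry no current. The \emph{backbone} consists of the sites with two disjoint open paths, one to each electrode. Its exponent was found only recently, by Nolin, Qian, Sun and Zhuang \cite{NQSZ}. It is
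\begin{equation}\label{xi}
\xi=\frac{9\mu^2-1}{12}=0.35666\ldots,\qquad \sin2\pi\mu=-\frac{3\sqrt3}{4}\,\mu,\qquad \tfrac23<\mu<1 .
\end{equation}
Miller and Werner \cite{MW} then solved the eigenvalue problem posed in \cite{LSW}, which gives the density of sites with two disjoint paths to \emph{one} boundary arc. Cai \cite{Cai} has characterized the exponents for more paths. To our knowledge the density of the backbone between two electrodes has not been found.

In this paper we find it. Consider critical site percolation on the triangular lattice of mesh $\delta$. Let $A_\delta$ be the probability that the center of the unit disc has two disjoint open paths to the circle. For a site $z$ at height $y$ in the strip we prove that
\begin{equation}\label{main}
\lim_{\delta\to0}\frac{\PP(z\in\text{backbone})}{A_\delta}
=\left(\frac2\pi\sin\pi y\right)^{-\xi}\left[1-n(\pi y)-n(\pi-\pi y)\right],
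\end{equation}
where
\begin{equation}\label{n}
n(x)=\frac{px+k(x)-sf(x)-Y(x)}{s(1-p^2)},\qquad
p=2\cos\pi\mu,\qquad s=\frac{4\pi\sin\pi\mu}{3\sqrt3\,\mu}.
\end{equation}
In a Jordan domain with two complementary electrodes the same formula holds, with $\frac2\pi\sin\pi y$ replaced by the conformal radius at $z$, and $y$ by the harmonic measure of either electrode. The equation for $\mu$ in (\ref{xi}) reads $ps=-\pi$.

To define the functions in (\ref{n}), write $\bar\phi(x)=\phi(\pi-x)$, $B=\Gamma(\frac13)^2/\Gamma(\frac23)$ and $\omega=B^{-1}\sin^{1/3}x\,[\sin r\,\sin(x-r)]^{-2/3}$. Then
\begin{align}
f(x)&=\int_0^x\omega\cos\mu(x-2r)\,dr={}_2F_1\!\left(\tfrac13+\mu,\tfrac13-\mu;\tfrac56;\sin^2\tfrac x2\right),\label{f}\\
h(x)&=-xf(x)+\frac{2}{3\mu}\int_0^x\omega\sin\mu(x-2r)\,\log\frac{\sin(x-r)}{\sin r}\,dr,\qquad k=\pi\bar f+\bar h .\label{h}
\end{align}
The last ingredient is
\begin{align}
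Y(x)&=\frac1C\,\mathrm{Re}\int\Psi\left\{\pi-2v-\frac{4i}{3\mu}\Big[\log\sin(v-w_0)+\sum_{j=1}^3\log\sin(w_j-v)\Big]\right\}du\,dv\,d^4t,\label{Y}\\
\Psi&=e^{2i\mu(u+v)+2\mu(t_0+t_1+t_2+t_3)}\prod_{i<j}\sin(x_j-x_i)^{q_iq_j/3},\label{Psi}\\
C&=\frac{6\sqrt3\,\pi}{\xi}\,\frac{\Gamma(\frac13)^3}{\Gamma(\frac23)^3}\prod_\pm\Gamma(\tfrac23\pm\mu)\,\Gamma(\tfrac43\pm\mu).\label{C}
\end{align}
The domain of integration is $-x/2<u<v<x/2$, $t_0\in\mathbb R$, $t_1<t_2<t_3$. We have set $w_0=\frac{u+v}2+it_0$ and $w_j=\frac\pi2+it_j$ for $j\ge1$, and the points and their charges are
\[
(x_j)=(-\tfrac x2,\,u,\,w_0,\,v,\,\tfrac x2,\,w_1,\,w_2,\,w_3),\qquad (q_j)=(1,3,-2,3,1,-2,-2,-2).
\]
All branches are principal, except that $\sin(w_j-w_i)$ is replaced by $\sinh(t_j-t_i)$ for $1\le i<j\le3$. The integral converges absolutely for $|\mathrm{Re}\,\mu|<2/3$ and is continued analytically to the value (\ref{xi}). Equivalently, one imposes $t_j<L$, discards the one growing term $(c_0+c_1L)e^{(2\mu-4/3)L}$, and lets $L\to\infty$.

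The density of sites with two disjoint paths to the upper side, whatever their relation to the lower one, is $(\frac2\pi\sin\pi y)^{-\xi}g(\pi y)$ with
\begin{equation}\label{g}
g=\frac{\bar k+pk}{s(1-p^2)} .
\end{equation}
This function is not new: it is a boundary value of the eigenfunction in \cite{MW}. That paper only outlines a proof, and we need a different form of the answer, so we derive it below. The new results are (\ref{main}) and (\ref{n}). They require two nested explorations, where (\ref{g}) requires one.

The encoding of two-path events by conformal radii comes from \cite{LSW,NQSZ}, and the three-point Loewner process from Appendix B of \cite{LSW}. Screening integrals go back to \cite{DF}; for their use with SLE see \cite{Dub,Zhang}.

We first reduce the lattice problem to an operator $T$ associated with SLE$_6$. We then compute $g=T1$, and after that $n=Tg$. The last section has a comparison with (\ref{old}).

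\section{From the lattice to the exploration path}\label{lattice}

Let $D$ be a Jordan domain containing $z$, with boundary divided into arcs $I$ and $J$. Let $R(D)$ be its conformal radius at $z$, and $x/\pi$ the harmonic measure of $I$. The lattice domains $D_\delta$ are bounded by simple circuits, divided into two arcs that converge uniformly to $I$ and $J$.

Write $z\to A$ if an open path in $D_\delta$ leads from $z$ to the set $A$. Write $z\Rightarrow A$ if there are two such paths with only $z$ in common. Join $I$ to one extra vertex and $J$ to another. Menger's theorem, applied to these two vertices, shows that $z$ is in the backbone exactly when $z\Rightarrow\partial D_\delta$, $z\to I$ and $z\to J$. Hence
\begin{equation}\label{ie}
\PP(z\in\text{backbone})=\PP(z\Rightarrow\partial D_\delta)-\PP(z\Rightarrow I,\ z\not\to J)-\PP(z\Rightarrow J,\ z\not\to I).
\end{equation}

Besides the Harris inequality and the Russo--Seymour--Welsh (RSW) bounds, we use three known facts.

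(a) Give $I$ and $J$ opposite colors and reveal the sites along the interface. The component $\Omega_\delta$ of unrevealed sites containing $z$, which we call the \emph{pocket}, is bounded by a simple circuit. The interface converges in law to chordal SLE$_6$. Jointly, $\partial\Omega_\delta$ converges uniformly to the boundary of the Jordan domain $\Omega$, the component of the complement of that curve containing $z$ \cite{Smirnov,CN}.

(b) The exponent for six disjoint arms, not all of one color, exceeds $2$. The half-plane three-arm exponent is $2$, and SLE$_6$ has no double point on the boundary \cite{SW}.

(c) The probability of two disjoint open crossings of a smooth annulus converges to a function $\Pi(m)$ of its modulus $m$, normalized as $\log(r_2/r_1)$ for a round annulus. Indeed, the event is determined by the conformally invariant full scaling limit \cite{CN,BN,SXZ}. Moreover $\Pi(m)=e^{-\xi m+o(m)}$ \cite{NQSZ}.

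The first term of (\ref{ie}) satisfies
\begin{equation}\label{full}
\PP(z\Rightarrow\partial D_\delta)/A_\delta\to R(D)^{-\xi}.
\end{equation}
To see this we use Kesten's circuit argument \cite{Kesten}, in the coupling form of \cite{Camia1}. Take smooth domains $D'\subset D$ and a disc $B_r$ of small radius $r$ about $z$. Condition one configuration on $z\Rightarrow\partial D'$, and another on two disjoint crossings from $B_r$ to $\partial D'$. Both events are increasing. We can therefore sample the two configurations site by site so that both dominate an unconditioned one.

Work outward until the innermost open circuit around $B_r$ in the unconditioned configuration is found. It lies in $D'$ except with probability $O(r^c)$, for some $c>0$. A circuit stays connected when one site is removed. So by Menger's theorem, each event is the intersection of an event inside the circuit with the existence of two disjoint paths from the circuit to $\partial D'$. The two configurations can thus be completed identically outside the circuit. Letting $\delta\to0$ and then $r\to0$ gives
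\[
\lim_{\delta\to0}\frac{\PP(z\Rightarrow\partial D_\delta)}{\PP(z\Rightarrow\partial D'_\delta)}
=\lim_{r\to0}\frac{\Pi(\mathrm{mod}(D\setminus B_r))}{\Pi(\mathrm{mod}(D'\setminus B_r))},
\]
including the existence of both limits. For concentric discs, (c) forces the value $[R(D)/R(D')]^{-\xi}$. Since $\mathrm{mod}(D\setminus B_r)=\log(R(D)/r)+o(1)$ and $\Pi$ is monotone, the same value holds for all smooth domains. Approximating $D$ from inside and outside gives (\ref{full}).

Now let $\beta/\pi$ be the harmonic measure of $I$ seen from $z$ in $\Omega$. There are three kinds of pocket. It may lie on the $J$ side of the curve. It may lie on the $I$ side and be closed off by an interior double point, in which case it is at positive distance from $I$ and we call it \emph{dangling}. Or it may be \emph{attached} to $I$ along an arc. Only in the last case is $\beta>0$. The lattice arc of attachment then converges to the continuum one, because the curve avoids the interior of this arc and contains no arc of $\partial D$. Define
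\begin{equation}\label{T}
(T\phi)(x)=\EE\left[\big(R(\Omega)/R(D)\big)^{-\lambda}\phi(\beta);\ \beta>0\right].
\end{equation}
We claim that, with $\lambda=\xi$, $g=T1$ and $n=Tg$,
\begin{equation}\label{gn}
\frac{\PP(z\Rightarrow I)}{A_\delta}\to R(D)^{-\xi}g(x),\qquad
\frac{\PP(z\Rightarrow I,\ z\not\to J)}{A_\delta}\to R(D)^{-\xi}n(x).
\end{equation}

For the first limit, explore with $I$ open and $J$ closed. For the second, use the opposite colors. On either event, an open circuit around $B_\eta$ keeps the exploration out of $B_\eta$. By Harris and RSW, configurations in which $\Omega_\delta$ does not contain $B_\eta$ therefore contribute $O(\eta^c)A_\delta$. For the remaining ones, the conditional probability given the exploration is at most $\PP(z\Rightarrow\partial B_\eta)=O_\eta(A_\delta)$. So it suffices to find the limit of the conditional probability divided by $A_\delta$, in a coupling where (a) holds almost surely, and then to let $\eta\to0$.

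Consider the first limit. A pocket on the $J$ side is bounded by closed sites and sites of $J$, and contributes nothing. An attached pocket is bounded by a circuit made of open sites and at least two sites of $I$. Then $z\Rightarrow I$ is equivalent to $z\Rightarrow\partial\Omega_\delta$, again by Menger's theorem, and (\ref{full}) gives $R(\Omega)^{-\xi}$.

If $\Omega$ is dangling, a closed path surrounds $z$ except for a gap of vanishing size near the double point. Two disjoint open paths through the gap produce four open and two closed arms there. By (b) and a union bound over the position of the gap, this has vanishing probability. The arms can be taken outside $B_{\eta/2}$, hence independent of $z\Rightarrow\partial B_{\eta/2}$, so the contribution is $o(A_\delta)$. This proves the first limit, and shows that $g\le1$.

For the second limit, the revealed open sites are connected to $J$, and the revealed closed sites shield the $I$ side from them. The event therefore says exactly that $\Omega_\delta$ is on the $I$ side and that $z\Rightarrow I$ within $\Omega_\delta$. The first limit, applied in $\Omega_\delta$, gives $R(\Omega)^{-\xi}g(\beta)$. This proves (\ref{gn}).

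To treat the strip, cut it off at distance $L$ on both sides of $z$. Divide the two cuts between $I$ and $J$ so that $x$ keeps its value $\pi y$. The events above are unchanged if closed paths cross the strip on both sides of $z$, at distances between $1$ and $L$. This fails with probability $O(e^{-cL})$, independently of the sites near $z$. The conformal radius tends to $\frac2\pi\sin\pi y$. Thus (\ref{ie}), (\ref{full}) and (\ref{gn}) give (\ref{main}), and it remains to compute $Tg$.

\section{Theory for one boundary}\label{one}

From now on $\mu$ is a free parameter and $\lambda=(9\mu^2-1)/12$. We define $p,s,f,h,k,C$ as before, with $\xi$ replaced by $\lambda$. Until Section \ref{cont} we take $\mu$ imaginary and nonzero, so that $\lambda<0$ and $p>2$.

\subsection{Martingales}

Let $D$ be the unit disc and $z=0$. Label the boundary point $e^{2iu}$ by $u$, and let $I=(a,c)$ with $c=-a=x/2$. By locality \cite{LSW2}, the curve from $a$ is a radial SLE$_6$ until the time $\tau$ at which it separates $0$ from $c$, and $R(\Omega)=e^{-\tau}$. The image $a_t$ of the tip is a Brownian motion of variance $3t/2$. Other boundary points and their derivatives $u_t'=\partial u_t/\partial u$ obey
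\begin{equation}\label{loew}
du_t=\tfrac12\cot(u_t-a_t)\,dt,\qquad d\log u_t'=-\tfrac12\csc^2(u_t-a_t)\,dt .
\end{equation}
By It\^o's formula, $e^{\lambda t}\prod_j(x'_{j,t})^{\Delta_j}N(a_t,x_{j,t})$ is a local martingale when $\DD N=0$, where
\begin{equation}\label{D}
\DD=\partial_a^2+\frac23\sum_j\left[\cot(x_j-a)\,\partial_{x_j}-\Delta_j\csc^2(x_j-a)\right]+\frac43\lambda .
\end{equation}

As in \cite{LSW}, we also follow the image $b_t$ of the first point of $I$ not yet swallowed. It obeys (\ref{loew}), and $b_t-a_t$ is instantaneously reflected at $0$. The points $b$ and $c$ have $\Delta=0$. We drop the subscript $t$ and put
\[
x=c-a,\qquad \beta=c-b,\qquad \gamma=\pi-x .
\]
Then $\beta$ decreases to the quantity in (\ref{T}). At time $\tau$, $x\to0$ for a pocket on the $J$ side and $\gamma\to0$ for one on the $I$ side.

For a dangling pocket we have in addition $\beta/\gamma\to0$. Indeed, whenever $\gamma\le M\beta$ with $\beta$ small, Brownian scaling gives a probability at least $c(M)>0$ that $\gamma$ vanishes before $\beta$ is halved. By L\'evy's zero--one law, this situation cannot recur up to time $\tau$ on the event $\beta_\tau=0$.

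A solution $N(a,b,c)$ that is smooth up to $b=a$ has $\partial_bN=0$ there, by (\ref{D}), so it gives a local martingale for the reflected process. If also $|N|\le\text{const}\,(1+|a|)$ along the process, then optional stopping applies, since $\lambda<0$:
\begin{equation}\label{stop}
N(a,a,c)=\EE\big[e^{\lambda\tau}\lim_{t\to\tau}N\big].
\end{equation}

For an attached pocket let $\theta=(b_\tau+c_\tau)/2$. The image $u_\tau$ of a point $\zeta=e^{2iu}$ of $I\cap\partial\Omega$ is $u+\frac12\arg(\psi(\zeta)/\zeta)$. Here $\psi$ maps $\Omega$ to the disc with $\psi(0)=0$ and $\psi'(0)>0$, and the argument vanishes at $0$. So $\theta$ depends only on $\Omega$. The law of $\Omega$ is invariant under complex conjugation, because the lattice interface is reversible. Hence for bounded $\phi$
\begin{equation}\label{sym}
\EE\big[e^{\lambda\tau}\theta\,\phi(\beta);\ \beta>0\big]=0 .
\end{equation}

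\subsection{Coulomb gas solutions}

Place a charge $1$ at $a$ and charges $q_j$ at other points, with total charge $\eps$. The product
\begin{equation}\label{cg}
e^{i\mu\sum q_jx_j}\prod_{i<j}\sin(x_j-x_i)^{q_iq_j/3},
\end{equation}
taken over all the points including $a$, is annihilated by $\DD$ with $\Delta_j=q_j(q_j-1)/6$ and with $\lambda$ replaced by $\lambda_\eps=\lambda+\eps^2/12$. To check this, differentiate the logarithm and use $\cot(U-V)(\cot V-\cot U)=1+\cot U\cot V$. A charge $-2$ has $\Delta=1$, so its terms in $\DD$ form a total derivative. Integrating over such screening charges, on contours that leave no boundary terms, gives new solutions.

We use one more rule. Suppose that such an integral $Z$ has $\eps=0$ and is even in $\mu$. Let $Z'$ be its derivative with respect to the charge $q$ at an unintegrated point $x_j\ne a$. Then
\[
\DD Z'=\tfrac19(2q-1)\csc^2(x_j-a)\,Z .
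\]
The right side and $\DD$ are even in $\mu$. Therefore \emph{the part of $Z'$ that is odd in $\mu$ is again a solution}.

With charges $1$ at $a$ and $c$, and one screening charge on a Pochhammer contour around them, we obtain $f(c-a)$. Hence $\mathcal Lf=0$, where $\mathcal L=\partial_x^2+\frac23\cot x\,\partial_x+\frac43\lambda$. The integrals (\ref{f}) and (\ref{h}) show that $f$ is even and $h$ is odd, both analytic at $0$, with $f(0)=1$. This identifies $f$ with the hypergeometric function.

As $x\to\pi$, the measure $\omega\,dr$ concentrates with unit mass at each end, with profile $B^{-1}[\rho(1+\rho)]^{-2/3}d\rho$ on the scale $\gamma$. The mean of $\log(1+1/\rho)$ for this profile is $\pi/\sqrt3$. Therefore
\begin{equation}\label{ends}
f(\pi)=p,\qquad h(\pi)=s-\pi p,\qquad k(0)=s,\qquad k(\pi)=\pi .
\end{equation}

Applying the rule to the charge at $c$ gives the solution
\begin{equation}\label{F}
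F(a,c)=\tfrac12\left[(a+c)f(x)-h(x)\right].
\end{equation}
Equivalently $\mathcal Lh=\frac23\cot x\,f-2f'$, so $h'(0)=1$. Reflecting this equation shows that $\bar F=\frac12[(a+c)\bar f+\bar h]$ is also a solution.

\subsection{Three identities}

First we show that
\begin{equation}\label{R1}
T(s-px)=h .
\end{equation}
Apply the rule to $f$, with a charge $0$ at a point $b$ just above or below the real axis. The two boundary values of $\log\sin(w-b)$ differ by a multiple of the indicator of $w<b$. Since $\int_0^x\omega\sin\mu(x-2r)\,dr=0$, an affine combination of the two resulting solutions is
\[
H(a,b,c)=bf(x)+\frac2{3\mu}\int_0^x\omega\sin\mu(x-2r)\left[\log|\sin(\beta-r)|+\frac{\pi}{\sqrt3}\mathbf 1_{r<\beta}\right]dr .
\]
The coefficient $\pi/\sqrt3$ makes $H$ smooth at $b=a$. Indeed, with $\alpha=b-a$ and $\sigma=x-r$, the singular part of $\partial_\alpha H$ is an analytic function times
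\[
{\rm p.v.}\!\int_0^\infty\frac{\sigma^{-2/3}\,d\sigma}{\sigma-\alpha}+\frac{\pi}{\sqrt3}\,\alpha^{-2/3}=0 .
\]

Put $N=H-F(a,c)$, so that $N(a,a,c)=h(x)$. Folding the integral about $r=x/2$ gives
\begin{align*}
N=-\beta f(x)&+\frac2{3\mu}\int_0^{x/2}\omega\sin\mu(x-2r)\log\left|\frac{\sin(\beta-r)\,\sin(\gamma+r)}{\sin r\,\sin(\gamma+\beta+r)}\right|dr\\
&+\frac{2\pi}{3\sqrt3\,\mu}\int_0^\beta\omega\sin\mu(x-2r)\,dr .
\end{align*}
Scaling $r$ by $x$ shows that $N=O(x)$ as $x\to0$. Scaling $r$ by $\gamma$ shows that $N$ stays bounded as $\gamma\to0$, with $\beta$ bounded away from $\pi$. In that limit each of the two integral terms tends to $s/2$ if $\beta/\gamma\to\infty$, and to $0$ if $\beta/\gamma\to0$. So the final value of $N$ is $(s-p\beta)\mathbf 1_{\beta>0}$, and (\ref{stop}) gives (\ref{R1}).

Second,
\begin{equation}\label{R2}
Tx=\frac{sf-ph-k}{p^2-1}.
\end{equation}
Here we put the screening charge on the line $w=\ell+it$ through the middle of $J$, where $\ell=(a+c+\pi)/2$. Let
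\begin{equation}\label{nu}
\nu(dt)=\frac{\sin^{1/3}\gamma\;dt}{\sqrt3\,B\,[\sin^2(\gamma/2)+\sinh^2t]^{2/3}} .
\end{equation}
This measure has bounded mass. It tends to a unit mass at $t=0$ as $\gamma\to0$, and to zero as $\gamma\to\pi$. The screening integral $P(x)=\int e^{2\mu t}\nu(dt)$ is even in $\mu$ and solves $\mathcal LP=0$ with boundary values $0$ and $1$. Hence $P=(pf-\bar f)/(p^2-1)$.

The rule gives the solution
\[
V(a,b,c)=bP(x)-\frac{2}{3\mu}\int\sinh(2\mu t)\,\arg\sin(\ell-b+it)\,\nu(dt),
\]
which is smooth for $a\le b\le c$. The difference $V(a,c,c)-V(a,b,c)$ is bounded and has final value $\beta$. So $U=V(a,c,c)-V(a,a,c)$ equals $Tx$. Also $V(a,c,c)=\frac12[(a+c)P+U]$. Subtracting $(pF-\bar F)/(p^2-1)$ shows that $\mathcal L$ annihilates $U+(ph+\bar h)/(p^2-1)$. The values $U(0)=0$ and $U(\pi)=\pi$, together with (\ref{ends}), then give (\ref{R2}).

Third,
\begin{equation}\label{R3}
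Tk=x .
\end{equation}
Take $N=F(a,c)-F(a,b)$, with initial value $(x-h)/2$. Its final value vanishes unless the pocket is attached. In that case $a+c=2\theta+\beta-\pi$ and $a+b=2\theta-\pi$, so the final value is
\[
\theta\,[p-\bar f(\beta)]+\tfrac12\,[p\beta-s+k(\beta)].
\]
By (\ref{stop}) and (\ref{sym}), $T(px-s+k)=x-h$. Adding (\ref{R1}) gives (\ref{R3}).

Equations (\ref{R1}) and (\ref{R2}) determine $T1$:
\begin{equation}\label{T1}
T1=\frac{psf-h-pk}{s(p^2-1)} .
\end{equation}

\section{Theory for crossing clusters}\label{two}

To apply $T$ to (\ref{T1}) we need one more identity,
\begin{equation}\label{R4}
T\left[\pi(1-f)+x-h\right]=Y .
\end{equation}
For complex $\mu$, the real part in (\ref{Y}) is to be read as the even part in $\mu$. The two agree for real $\mu$, by the substitution $t_j\to-t_j$.

The idea is to mark two points $u<v$ of $I$ and require both to lie on the boundary of the pocket. We build a martingale that is zero unless they do, and integrate over $u$ and $v$ at the end.

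For $a<u<v<c<a+\pi$ and small $\eps\ge0$, take the points $(a,u,w_0,v,c,w_1,w_2,w_3)$ with charges $(1,3,-2,3+\eps,1,-2,-2,-2)$. Here $w_0=\frac{u+v}2+it_0$ and $w_j=\ell+it_j$, and the branches are those of (\ref{Psi}). Let $Z_\eps(a,u,v,c)$ be $e^{3\pi i\mu}$ times the integral of (\ref{cg}) over $t_0\in\mathbb R$ and $t_1<t_2<t_3$. For $\eps=0$ and $c=-a$, its integrand is $\Psi$.

By Cauchy's theorem the lines may be held fixed when we differentiate. There are no boundary terms, since the integrand decays at infinity and vanishes when two of the $w_j$ meet. With $\Delta_\eps=(3+\eps)(2+\eps)/6$, it follows that
\begin{equation}\label{M}
M_t=e^{\lambda_\eps t}\,u_t'\,(v_t')^{\Delta_\eps}\,Z_\eps(a_t,u_t,v_t,c_t)
\end{equation}
is a local martingale until $\tau$ or until $u$ is swallowed.

\subsection{A uniform bound}

Let $2\gamma_0$ be the initial value of $\gamma$. Since $c_t-u_t$ decreases, we always have $(u-a)+\gamma\ge2\gamma_0$. In this region we claim that
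\begin{equation}\label{bound}
|Z_\eps|\le\text{const}\;e^{\eps|\mu v|}\min(u-a,1).
\end{equation}
Because $\mu$ is imaginary, the exponential in (\ref{cg}) is bounded by a constant times $e^{\eps|\mu v|}$. For the other factors we use $\sin\varphi\,\cosh t\le|\sin(\varphi+it)|\le\cosh t$ for $0<\varphi<\pi$.

Suppose first that $\gamma\ge\gamma_0$. The factors among $u,w_0,v$ have modulus
\[
\sin^{3+\eps}(v-u)\left[\sin^2\tfrac{v-u}2+\sinh^2t_0\right]^{-2-\eps/3}.
\]
This has bounded integral over $|t_0|<1$ and is $O(e^{-4|t_0|})$ elsewhere. By concavity, $\sin(\frac{u+v}2-a)$ is at least half of both $\sin(u-a)$ and $\sin(v-a)$, and likewise for $c$. So the factors joining $a,c$ to $u,w_0,v$ are $O(\sin(u-a)\,e^{-4|t_0|/3})$.

The line $\mathrm{Re}\,w=\ell$ stays at distance at least $\gamma_0/2$ from the real points. The remaining factors are therefore bounded by a constant times
\[
\prod_{j=1}^3e^{-16|t_j|/3}\prod_{0\le i<j\le3}e^{4|t_i-t_j|/3}.
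\]
Altogether there is a net decay $e^{-4|t_j|/3}$ in each variable, which proves (\ref{bound}) in this case.

Now suppose $\gamma<\gamma_0$, so that $u-a\ge\gamma_0$. Move the line carrying $w_1,w_2,w_3$ to $\mathrm{Re}\,w=a+\pi+\gamma_0/2$. The branch point $a+\pi$ holds back a hairpin, which we collapse onto the real axis.

Suppose that $m$ charges lie on the hairpin, and number them $j=0,\dots,m-1$ by increasing distance from $a+\pi$. Moving charge $j$ from the incoming to the outgoing strand reverses its orientation. It also gives a phase $e^{4\pi i/3}$ from the branch point, and a phase $e^{-4\pi i/3}$ from each nearer charge. The sum over strands is therefore
\[
\prod_{j=0}^{m-1}\left(1-e^{4\pi i(1-j)/3}\right),
\]
which vanishes for $m\ge2$. (This is the usual truncation for a degenerate field \cite{FW}.) The term $m=0$ is bounded as before.

For $m=1$, let the charge on the hairpin be at $w=a+\pi+r$. Its factors with $a$ and $c$, together with $\sin^{1/3}(c-a)$, are $O(\gamma^{1/3}r^{-2/3}(r+\gamma)^{-2/3})$. This has bounded integral over $r$. The factors joining $a,c,w$ to $u,w_0,v$ have modulus
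\[
\frac{G(u)\,G(v)^{1+\eps/3}}{G(w_0)^{2/3}},\qquad G(\zeta)=\left|\frac{\sin(\zeta-a)\sin(c-\zeta)}{\sin^2(w-\zeta)}\right| .
\]
At the points concerned, $G(\zeta)$ is comparable to $d(d+\gamma)/(d+\gamma+r)^2$, where $d=\min(|c-\zeta|,1)$. This expression is at most $1$, increases with $d$, and changes by at most a factor $4$ when $d$ is halved. Since $|c-w_0|\ge(c-u)/2$, the product is bounded. The other factors are handled as before, with $16/3$ replaced by $4$ and one variable fewer. This proves (\ref{bound}).

\subsection{The final value}

Let $\gamma\to0$ with $u$ and $v$ staying away from $a$ and $c$, and use the original lines. Among $w_1,w_2,w_3$, take the one nearest the real axis. Its factors with $a$ and $c$, together with $\sin^{1/3}(c-a)$, form the measure $\sqrt3B\,\nu$ of (\ref{nu}), which concentrates at $t=0$.

The three merging charges are neutral, so their factors with every other point tend to $1$. For the other two $w_j$ these factors are bounded, because those charges are farther from the axis. Hence $Z_\eps\to\sqrt3B\,X_\eps(u,v)$. Here $X_\eps$ is $e^{2\pi i\mu}$ times the integral of (\ref{cg}) for the points $(u,w_0,v,w_1,w_2)$. The line carrying $w_1,w_2$ may be placed anywhere between $v$ and $u+\pi$.

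Move the line of $w_0$ to the left, across the double pole at $u$, until it coincides modulo $\pi$ with the line of $w_1,w_2$. The three possible orderings of $w_0$ relative to $w_1,w_2$ then give the same integral, with phases $e^{-4\pi i/3}$, $1$ and $e^{4\pi i/3}$. These sum to zero, so only the residue remains.

Near the pole, the dependence on $u$ and $w_0$ has the form $A(u)^3A(w_0)^{-2}\sin^{-2}(w_0-u)$, with $A$ analytic. The residue is $-2A'(u)$. Thus
\[
X_\eps=-4\pi\,\partial_uW_\eps ,
\]
where $W_\eps(u,v)$ is the same integral with $w_0$ removed and charge $1$ at $u$. It is a solution of (\ref{D}) with $u$ as the tip.

As $v\to u$ we have $W_0\sim K(v-u)$, where
\[
K=\int_{t_1<t_2}\sinh^{4/3}(t_2-t_1)\prod_{j=1}^2\frac{e^{2\mu t_j}\,dt_j}{\cosh^{8/3}t_j}
=\frac{6\,\Gamma(\frac13)}{5\,\Gamma(\frac23)^2}\prod_\pm\Gamma(\tfrac23\pm\mu)\,\Gamma(\tfrac43\pm\mu).
\]
This is Selberg's integral in the variables $(1+\tanh t_j)/2$. Now $W_0$ depends only on $v-u$ and solves the derivative of the equation $\mathcal Lf=0$, whose exponents at $0$ are $1$ and $-2/3$. Since $f''(0)=-4\lambda/5$,
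\[
W_0=-\frac{5K}{4\lambda}\,\partial_vf(v-u),
\]
which is even in $\mu$.

By the rule, the odd part of $\partial_\eps W_\eps|_{\eps=0}$ is a solution. It equals $i\mu vW_0$ plus a function of $v-u$ that is $O((v-u)^2)$. Indeed, the term $\frac13W_0\log\sin(v-u)$ is even in $\mu$, and so is the double integral at $u=v$, for every $\eps$. The solution $-i\mu(5K/4\lambda)\,\partial_vF(u,v)$ has the same form. The difference of the two is a translation-invariant solution of order $(v-u)^2$, and so vanishes.

Since $C=5\pi\sqrt3BK/\lambda$, we conclude that
\begin{equation}\label{final}
\sqrt3B\,X_0=C\,\partial_u\partial_vf(v-u),\qquad
\sqrt3B\,\big[\partial_\eps X_\eps|_{\eps=0}\big]_{\rm odd}=i\mu\,C\,\partial_u\partial_vF(u,v).
\end{equation}

\subsection{Optional stopping}

We have $u_t',v_t'\le1$, and $\sup_te^{\lambda_\eps t+\eps|\mu a_t|}$ is integrable for small $\eps$. So by (\ref{bound}) the martingale (\ref{M}) is uniformly integrable.

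If $u$ is swallowed before $\tau$, or if the pocket is on the $J$ side, then $u_t-a_t\to0$ and $M_t\to0$. If $v$ is cut off from $0$ at time $\tau$, then the Poisson kernel $v_t'$ tends to zero, and again $M_t\to0$. Almost surely the curve misses $u$ and $v$. The only remaining case is then the event $\mathcal E$ that both lie in the arc of attachment. Therefore
\begin{equation}\label{Zid}
Z_\eps=\sqrt3B\;\EE\left[e^{\lambda_\eps\tau}\,u_\tau'\,(v_\tau')^{\Delta_\eps}X_\eps(u_\tau,v_\tau);\ \mathcal E\right].
\end{equation}
In particular $Z_0$ is even in $\mu$.

We may differentiate (\ref{Zid}) at $\eps=0$ under the expectation. The derivative brings factors $\tau$, $v_\tau$, $\log v_\tau'$ and $\log(v_\tau-u_\tau)$. The first two are controlled by $e^{\lambda_\eps\tau}$, and $v_\tau'\log v_\tau'$ is bounded. The last is controlled because $u_t'v_t'/\sin^2(v_t-u_t)$ decreases: by (\ref{loew}), its logarithmic derivative is $-\frac12[\cot(u_t-a_t)-\cot(v_t-a_t)]^2$.

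Now take the odd part in $\mu$. On the right, the term with $\log v_\tau'$ drops out, because $X_0$ is even. On the left, the terms with $\log\sin(v-a)$, $\log\sin(v-u)$ and $\log\sin(c-v)$ drop out, because $Z_0$ is even. What remains on the left is the odd part of
\[
\int\Psi\left\{i\mu v-\frac23\Big[\log\sin(v-w_0)+\sum_{j=1}^3\log\sin(w_j-v)\Big]\right\}d^4t .
\]
Multiply by $-2/(i\mu)$, add $\pi Z_0$, and integrate over $u<v$ in $I$. The left side becomes $CY$. On the right, the factors $u_\tau'v_\tau'$ change the variables to $u_\tau,v_\tau$, and (\ref{final}) applies. The derivatives $\partial_vf$ and $\partial_vF$ vanish at $u=v$, so
\[
\int_{b<u<v<c}\partial_u\partial_v(\pi f-2F)\,du\,dv=(\pi-2\theta)\,[1-f(\beta)]+\beta-h(\beta).
\]
The term in $\theta$ has zero mean by (\ref{sym}). This proves (\ref{R4}) for imaginary $\mu$.

\subsection{Continuation to the backbone exponent}\label{cont}

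Let $\mu_*$ be the root in (\ref{xi}). We showed in Section \ref{lattice} that $T1$ is finite at $\lambda=\xi$. The functions to which $T$ is applied above are entire in $\mu$ and bounded in $x$, locally uniformly in $\mu$. So the left sides of (\ref{R1}), (\ref{R2}), (\ref{R3}) and (\ref{R4}) are analytic for $|\mathrm{Re}\,\mu|<\mu_*$, and continuous as $\mu\uparrow\mu_*$. The right sides of the first three are meromorphic, and regular at $\mu_*$.

For $Y$, take $\mathrm{Re}\,\mu\ge0$; the other sign is symmetric. Moving $m$ screening charges together a distance $t$ toward $+i\infty$ multiplies $|\Psi|$ by a factor of order $\exp[(2m\,\mathrm{Re}\,\mu-4m^2/3)t]$. For $\mathrm{Re}\,\mu<4/3$, only $m=1$ can cause a divergence.

Let $t$ be the largest of the $t_j$, and $t'$ the maximum of $0$ and the others. For $t>t'+1$ the integrand of (\ref{Y}) is $e^{(2\mu-4/3)t}$ times an affine function of $t$, with corrections smaller by $e^{-2(t-t')}$. Integrate the leading term in $t$ explicitly. What remains is of the size of the integrand at $t=t'+1$, up to a linear factor, and is absolutely integrable for $\mathrm{Re}\,\mu<4/3$. This continues the integral to $|\mathrm{Re}\,\mu|<4/3$, with poles only at $\pm2/3$, and justifies the cutoff prescription in the Introduction.

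All four identities therefore hold at $\mu=\mu_*$. There $ps=-\pi$ and $\bar k=\pi f+h$, so (\ref{T1}) becomes (\ref{g}). From (\ref{R4}), (\ref{g}) and (\ref{R2}),
\[
T\bar k=\pi g+Tx-Y=k-sf-Y .
\]
Using (\ref{R3}) we finally obtain
\[
n=Tg=\frac{T\bar k+p\,Tk}{s(1-p^2)}=\frac{px+k-sf-Y}{s(1-p^2)},
\]
which is (\ref{n}). This completes the proof of (\ref{main}).

\section{Further comments and conclusions}

The density of whole clusters provides a check on the method. For one arm the exponent is $5/48$ \cite{LSW}, so $\mu=1/2$, $p=0$ and $f=\cos^{1/3}(x/2)$. Dangling pockets now count, and $g$ is replaced by $P=\bar f$. The martingale $f(c-a)-f(b-a)$ gives $T(\bar f-p)=1-f$. Hence $n$ is replaced by $1-\cos^{1/3}(x/2)$, and the bracket in (\ref{main}) becomes the bracket in (\ref{old}). The integral $Y$ is absent in that case because only $\bar f$ has to be transformed.

The two profiles behave differently at the electrodes. The quantity $1-n(\pi-x)$ is the limiting probability that $z$ is connected to an arc of size $x$, given $z\Rightarrow\partial D$. It is comparable to $x^{1/3}$ by Cardy's formula, using independence for the upper bound, and Harris and RSW for the lower. Also $n\le g=O(x)$, by (\ref{R1}) and $Tx\le x$. The backbone density is therefore of order $y^{1/3-\xi}=y^{-0.0233\ldots}$ as $y\to0$. It diverges weakly where the density (\ref{old}) vanishes as $y^{11/48}$.

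In conclusion, equations (\ref{main})--(\ref{C}) give the exact backbone density between two complementary electrodes, and $n$ itself describes the doubly connected sites whose cluster touches only one of them. We have not reduced $Y$ to fewer integrations, nor compared the profile with simulations. Rectangles with insulating sides, and the backbones of Fortuin--Kasteleyn clusters, remain open.

\end{document}
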